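\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,text={165mm,245mm},centering]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cE}{\mathscr{E}}
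\newcommand{\kb}{\bar{\kappa}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Bases of log canonical Calabi-Yau families]{Hyperbolicity of bases of log canonical Calabi-Yau families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the base of a maximally varying equisingular family of log canonical Calabi-Yau pairs is pseudo Kobayashi hyperbolic if and only if it is of log general type. Its dimension exceeds its logarithmic Kodaira dimension by at most the sum of two Hodge numbers of the fiber. This bound is sharp, and it vanishes for klt pairs. The main step is a proof of Lang's conjecture on pseudo Kobayashi hyperbolicity for quasi-projective manifolds carrying a big admissible integral variation of mixed Hodge structure.
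\end{abstract}

\maketitle

\section{Introduction}

This paper determines when the base of a family of log canonical (lc) Calabi-Yau pairs is hyperbolic. Deng \cite[Theorem A]{Den19} proved that the base of a smooth family of \emph{klt} Calabi-Yau pairs of maximal variation is of log general type and pseudo Kobayashi hyperbolic. Both conclusions can fail for lc pairs, since $(\C^*)^r$ is the base of an effectively parametrized family of anticanonical surfaces. We prove that the two conclusions always hold or fail together, and we bound the failure in terms of a single fiber. The fibers may be singular.

The volume form of an $n$-dimensional lc Calabi-Yau pair defines a class, of some Hodge type $(n,q)$, in the twisted cohomology of the complement of the boundary. We call
$$\delta:=h^{n-1,q}+h^{n-1,q-1}$$
the \emph{defect} (see Definition \ref{def:defect}). It is zero for klt pairs.

\begin{thmx}\label{main}
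Let $f:(X,D)\to V$ be an equisingular family of lc Calabi-Yau pairs over a quasi-projective manifold (Definition \ref{def:family}), for instance a smooth family. Assume that $f$ has maximal variation, and let $\delta$ be its defect.
\begin{enumerate}
\item $V$ is of log general type if and only if it is pseudo Kobayashi hyperbolic, if and only if the union of its entire curves is not Zariski dense.
\item $\kb(V)\geqslant\max(0,\dim V-\delta)$. After a finite \'etale cover of $V$, the very general fiber of the logarithmic Iitaka fibration has a dense open subset isomorphic to a torus bundle over an abelian variety with a closed subset of codimension at least two removed.
\item If $\delta=0$, in particular if the fibers are klt, then $V$ is of log general type and pseudo Kobayashi hyperbolic.
\end{enumerate}
\end{thmx}

Deng's theorem is the case of (iii) in which the family is smooth and klt. The bound in (ii) is attained for every value of $\delta$, and equisingularity cannot be dropped (Remark \ref{rem:sharp}). Related results for other classes of pairs were obtained in \cite{WW23,SZ23} by means of Viehweg-Zuo Higgs bundles.

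Part (i) is Lang's conjecture \cite[Chapter VIII, Conjecture 1.4]{Lan91} for these bases. Every manifold with a generically finite map to a torus occurs as a base, so (i) contains the Bloch-Cartan theorem that the complement of $r+2$ general hyperplanes in $\mathbb{P}^r$ is pseudo Kobayashi hyperbolic. We deduce (i) from a more general statement. Below, \emph{VMHS} means an admissible graded-polarizable integral variation of mixed Hodge structure.

\begin{thmx}\label{thm:mixed}
Let $V$ be a quasi-projective manifold carrying a VMHS whose local system is big (Definition \ref{def:big}), for instance one with generically immersive mixed period map. Then the three properties in Theorem \ref{main}(i) are equivalent for $V$.
\end{thmx}

For pure variations all three properties hold, by negativity of curvature \cite{GS69,BC20}. This argument says nothing along the fibers of the graded period map. The closest earlier result there is Yamanoi's theorem \cite{Yam23} that closed subvarieties of log general type of a semi-abelian variety are pseudo Kobayashi hyperbolic. For ramified covers of such subvarieties, the degeneracy of entire curves is proved in \cite{NWY07,CDY25}, and Brunebarbe \cite{Bru23} treated entire curves in the fibers of proper families. Theorem \ref{thm:mixed} requires estimates for discs in ramified covers. These discs move across the fibers of a non-isotrivial family, and semi-abelian varieties must be replaced by arbitrary torus bundles over abelian varieties. The latter reflect the two-step nilpotent monodromy studied in \cite{CDHP26}.

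For effectively parametrized families we obtain the following.

\begin{thmx}\label{thm:effective}
Let $f:(X,D)\to V$ be an effectively parametrized equisingular family of lc Calabi-Yau pairs.
\begin{enumerate}
\item $V$ is Brody hyperbolic if and only if all its subvarieties are of log general type.
\item If $\delta=0$, then $V$ is Kobayashi hyperbolic.
\end{enumerate}
\end{thmx}

For smooth klt families, (ii) was suggested in \cite{Den19}, and it can also be derived from Ambro's infinitesimal Torelli theorem \cite{Amb05}. When $\delta>0$, a Brody hyperbolic base need not be Kobayashi hyperbolic (Remark \ref{rem:sharp}).

Here is an outline of the proof. A Torelli argument gives a big VMHS on the base (\S\ref{sec:monodromy}). The general fibers of its graded period map are generically finite over torus bundles (\S\ref{sec:torus}). This reduces the problem to a relative Bloch principle, Theorem \ref{thm:Bloch}. To prove it, we take a sequence of discs with large derivatives and regard it, modulo very small functions, as one point with values in a differential field. Over the subfield of slowly growing functions, the Zariski closure of this point is a cover of log general type of a torus bundle. Its ramification yields an auxiliary function with more zeros than Jensen's formula permits. The argument does not identify the exceptional subvariety.

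Several ideas are borrowed. Fields of asymptotic functions go back to Robinson \cite{Rob73}. The use of derivations on algebraic groups is due to Buium \cite{Bui92}, and the linearization in Proposition \ref{prop:closure} follows Pillay-Ziegler \cite{PZ03}. The treatment of subsets of codimension two in Proposition \ref{prop:aux} adapts an idea of Yamanoi \cite{Yam04}. The use of ramification to force tangency is that of \cite{NWY07}.

\section{Monodromy of log canonical Calabi-Yau families}\label{sec:monodromy}

We first fix terminology. Manifolds are connected, and $\kb$ is the logarithmic Kodaira dimension, computed on a desingularization. An open subset is \emph{big} if its complement has codimension at least two. A morphism is \emph{generically finite} if it is so onto its image. A manifold $V$ is \emph{pseudo Kobayashi hyperbolic} if there is a Zariski closed $Z\subsetneq V$ with $d_V(p,p')>0$ whenever $p\notin Z$ and $p'\neq p$.

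\begin{dfn}\label{def:family}
An \emph{equisingular family of lc Calabi-Yau pairs} consists of a flat projective morphism $f:X\to V$ with normal connected fibers, an effective $\Q$-divisor $D$ with $K_{X/V}+D$ $\Q$-Cartier, and a Zariski open set $X^\circ\subset X$, such that:
\begin{enumerate}
\item $X^\circ_y$ is big in $X_y$ for all $y\in V$, the map $X^\circ\to V$ is smooth, and $\Supp D$ has relative simple normal crossings on $X^\circ$;
\item each $(X_y,D_y)$ is lc, and $K_{X_y}+D_y\equiv0$;
\item $U:=X^\circ\setminus\Supp D$ is a topological fiber bundle over $V$.
\end{enumerate}
The \emph{Kodaira-Spencer map} at $y$ is the natural map $T_{V,y}\to H^1\big(X_y^\circ,T_{X_y^\circ}(-\log D_y)\big)$. The family has \emph{maximal variation} if this map is injective on a dense Zariski open set. It is \emph{effectively parametrized} if the map is injective for all $y$.
\end{dfn}

For smooth families in the sense of \cite{Den19} we take $X^\circ=X$ and recover the definitions given there. For a family with a simultaneous log resolution we take for $X^\circ$ the complement of the exceptional divisor. Equisingular families can be pulled back by any morphism $T\to V$ of quasi-projective manifolds.

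Let $n$ be the dimension of the fibers. A numerically trivial log canonical divisor of an lc pair is torsion \cite{CKP12}. Hence, by semicontinuity, there is $m>0$ such that $mD$ is integral and $m(K_{X/V}+D)$ is pulled back from $V$. Zariski locally on $V$, choose a generator of this line bundle and extract its $m$-th root over $U$. We get an \'etale $\mu_m$-cover $\tilde U\to U$ with a relative volume form $\omega$, which is an eigenvector of $\mu_m$. Let $H_y\subset H^n(\tilde U_y,\C)$ be the corresponding eigenspace.

By \cite{Del71}, $F^nH_y$ consists of the logarithmic forms $h\omega$, with $h$ regular on $U_y$. The form $\omega$ is logarithmic because the pair is lc. Near a general point of a component $(z_1=0)$ of $D_y$ with coefficient $b$,
\begin{equation}\label{eq:omega}
\omega=(\text{unit})\cdot z_1^{1-b}\,d\log z_1\wedge dz_2\wedge\dots\wedge dz_n,\qquad 0\leqslant1-b<1.
\end{equation}
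So if $h\omega$ is logarithmic, then $h$ is regular on $X_y^\circ$, hence constant. Thus $F^nH_y=\C\omega$.

\begin{dfn}\label{def:defect}
Let $H_y=\bigoplus I^{i,j}$ be Deligne's bigrading, put $h^{i,j}=\dim I^{i,j}$, and let $q$ be the integer with $\omega\in I^{n,q}$. The \emph{defect} of the family is $\delta=h^{n-1,q}+h^{n-1,q-1}$.
\end{dfn}

For a klt pair $\omega$ is square integrable, so it extends holomorphically to a smooth compactification of $\tilde U_y$, and $q=0$. The weights of $H_y$ are at least $n$, so $\delta=0$ in this case.

By condition (iii), the groups $H^n(\tilde U_y,\Z)/\text{torsion}$ form a local system $\mathbb{H}$. It is a VMHS: its dual is, up to a twist, a direct image with compact supports, and a mixed Hodge module whose underlying sheaf is a local system is an admissible variation \cite[Theorem 3.27]{Sai90}. In particular $\delta$ does not depend on $y$. Two choices of the generator give covers which are isomorphic \'etale locally on $V$, canonically up to $\mu_m$. Therefore
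$$\VV:=(\mathbb{H}^{\otimes m})^{\mu_m}$$
is a VMHS on all of $V$. Its complexification has a direct summand with fibers $H_y^{\otimes m}$.

\begin{lem}\label{lem:Torelli}
For $y$ in a dense Zariski open subset of $V$, the kernel of the map $T_{V,y}\to\Gr_F^{n-1}H_y$, $v\mapsto\nabla_v\omega$, is contained in the kernel of the Kodaira-Spencer map.
\end{lem}

\begin{proof}
After shrinking $V$, we can embed $X^\circ$ in a smooth projective family $\tilde X\to V$ such that $E=\tilde X\setminus U$ has relative simple normal crossings. Our eigenspace corresponds to a flat line bundle on $U$. Let $\mathscr{N}$ be its extension with residues in $[0,1)$. Then
$$\Gr_F^pH_y=H^{n-p}\big(\tilde X_y,\Omega^p(\log E_y)\otimes\mathscr{N}\big),$$
and the graded Gauss-Manin connection is cup product with the Kodaira-Spencer class of $(\tilde X,E)$; see \cite[\S3]{EV92} and \cite[\S1.4]{Kat72}. By \eqref{eq:omega}, contraction with $\omega$ is an isomorphism $T(-\log E_y)\simeq\Omega^{n-1}(\log E_y)\otimes\mathscr{N}$ on $X_y^\circ$. Restricting the classes to $X^\circ_y$ proves the lemma.
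\end{proof}

For a quasi-projective manifold $T$, let $\fp(T)$ be the Malcev Lie algebra of $\pi_1(T,y)$. We use the following facts \cite{Mor78,HZ87}. This Lie algebra has a functorial mixed Hodge structure. Its abelianization is $H_1(T,\Q)$, so $\fp(T)_\C$ is topologically generated by elements of types $(0,-1)$, $(-1,0)$ and $(-1,-1)$. For a VMHS on $T$ with unipotent monodromy, the action of $\fp(T)$ on the fiber at $y$ is a morphism of mixed Hodge structures.

\begin{prop}\label{prop:unipotent}
Let $T\to V$ be a morphism from a quasi-projective manifold on which $\VV$ has unipotent monodromy. Let $\rho$ be the rank of the Kodaira-Spencer map of the induced family at a general point of $T$.
\begin{enumerate}
\item If the monodromy is trivial, or if $\delta=0$, then $\rho=0$.
\item If the weights of $\fp(T)$ are at least $-2$, then $\rho\leqslant\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
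Monodromy acts on $H_y^{\otimes m}$ by operators of the form $\gamma^{\otimes m}$. So the action of $\fp=\fp(T)_\C$ factors through the bigraded Lie algebra embedding $\End(H_y)\to\End(H_y^{\otimes m})$. This makes $H_y$ a bigraded $\fp$-module. Let $H'_y$ be the submodule generated by $\omega$. It extends to a flat family of subspaces $H'_t\subset H_t$, $t\in T$.

The line $(\det H'_t)^{\otimes m}$ lies in a tensor power of $\VV_\C$, and by unipotence it is spanned by a global flat section. The invariant part of a VMHS is a constant subvariation \cite[Proposition 4.19]{SZ85}. So the level of this section in the Hodge filtration, namely $m\sum_{p\geqslant1}\dim(H'_t\cap F^p)$, is independent of $t$. Each term of the sum is upper semicontinuous, hence constant. In particular $\omega\in H'_t$ for all $t$, and Lemma \ref{lem:Torelli}, applied over $T$, gives
$$\rho\leqslant\dim\Gr_F^{n-1}H'_y.$$

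If the monodromy is trivial, then $H'_y=\C\omega$. The subalgebra $\bigoplus_{j<0}\fp^{0,j}$ always kills $\omega$, since $F^nH_y$ is a line. If $\delta=0$, so do the generators of types $(-1,0)$ and $(-1,-1)$, and again $H'_y=\C\omega$. In general, the Poincar\'e-Birkhoff-Witt theorem gives $\Gr_F^{n-1}H'_y=\bigoplus_j\fp^{-1,j}\omega$. In case (ii) this is contained in $I^{n-1,q}\oplus I^{n-1,q-1}$.
\end{proof}

\section{Torus bundles and the logarithmic Iitaka fibration}\label{sec:torus}

By a \emph{torus bundle} we mean a principal bundle $P\to A$ under a split torus $\mathbb{T}$, where $A$ is an abelian variety or, later, an abelian scheme. If $\Lambda$ is the character group of $\mathbb{T}$, then $P=\Spec_A\bigoplus_{\chi\in\Lambda}P_\chi$, with line bundles $P_\chi$ of arbitrary Chern classes. The logarithmic cotangent bundle of a smooth fiberwise toric compactification is an extension of trivial bundles. In particular $P$ has a volume form $\omega_P$ with simple poles along the toric boundary.

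\begin{lem}\label{lem:Albanese}
Every quasi-projective manifold $M$ has a morphism $\pi$ to a torus bundle with the following property: if $T\to M$ is a morphism from a quasi-projective manifold and $\pi(T)$ is a point, then $\fp(T)\to\fp(M)$ is zero.
\end{lem}

\begin{proof}
Let $\bar M$ be a smooth compactification with simple normal crossing boundary $\sum E_i$, and let $a:\bar M\to A$ be its Albanese map. Consider the $\Q$-divisors supported on the boundary whose class lies in $a^*H^2(A,\Q)$. By the Lefschetz $(1,1)$-theorem and the equality $\operatorname{Pic}^0(\bar M)=a^*\operatorname{Pic}^0(A)$, they have a basis of integral divisors $e_j$ with $\cO(e_j)\simeq a^*N_j$, for line bundles $N_j$ on $A$. The canonical rational sections of the $\cO(e_j)$ lift $a|_M$ to the torus bundle defined by the $N_j$. Let $\pi$ be this lift.

Let $\gamma_i\in\Gr^W_{-2}\fp(M)$ be the class of a meridian of $E_i$. Represent $c\in H_2(\bar M,\Z)$ by a closed surface transverse to the boundary, with standard generators $\alpha_l,\beta_l$. The relation in the fundamental group of the punctured surface gives
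$$\sum_i(c\cdot E_i)\gamma_i=\pm\sum_l[\alpha_l,\beta_l]\quad\text{in }\Gr^W_{-2}\fp(M).$$
The right side vanishes if $a_*c=\sum\alpha_l\wedge\beta_l$ does. By duality, $\sum m_i\gamma_i=0$ whenever the vector $(m_i)$ is orthogonal to the coefficient vectors of all the $e_j$.

Now let $\pi(T)$ be a point, and extend the morphism to a normal crossing compactification of $T$. The map on $\Gr^W_{-1}\fp$ is zero, since $a(T)$ is a point. The meridian of a boundary divisor of $T$ maps to $\sum m_i\gamma_i$, where $m_i$ is the multiplicity of the pull-back of $E_i$ along that divisor. The sections defining the $e_j$ are constant on $T$, so this sum is zero. Hence $\Gr^W\fp(T)\to\Gr^W\fp(M)$ vanishes on generators, and we conclude by strictness.
\end{proof}

In the next three lemmas, $\pi:M\to P$ is a generically finite morphism from a quasi-projective manifold to a torus bundle. We write $M'$ for the normalization of the closure of $\pi(M)$ in the function field of $M$.

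\begin{lem}\label{lem:effective}
Let $(\bar M,E)$ be a simple normal crossing compactification of $M$. Then $K_{\bar M}+E$ is linearly equivalent to an effective divisor containing every divisor of $M$ contracted by $\pi$. In particular $\kb(M)\geqslant0$.
\end{lem}

\begin{proof}
We may assume that $\pi$ extends to a morphism from $\bar M$ to a smooth toric compactification of $P$. There, the bundle of logarithmic forms of degree $\dim M$ has a filtration whose quotients are trivial line bundles. The first step of this filtration with non-zero image in $K_{\bar M}+E$ defines a section. This section vanishes wherever $d\pi$ is not injective.
\end{proof}

\begin{lem}\label{lem:affine}
There is a factorization $M\to M^+\to M'$ into birational morphisms, with $M^+$ a variety affine over $M'$ and $\kb(M^+)=\kb(M)$. This holds over any field of characteristic zero.
\end{lem}

\begin{proof}
Only finitely many prime divisors of $M'$ have no center on $M$. At their generic points, the direct image of $\cO_M$ is the whole function field. Choose a finitely generated $\cO_{M'}$-subalgebra of this direct image with the same property, and let $M^+$ be its spectrum.

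Take a smooth projective model $\bar M$ on which the preimages of $M$ and $M^+$ have simple normal crossing complements $E\geqslant E^+$. A component of $E-E^+$ has a center on $M^+$ but not on $M$. So it is not a divisor of $M'$, and it is contracted by the map to $P$. By Lemma \ref{lem:effective}, $K_{\bar M}+E^+\sim R$ with $R\geqslant E-E^+$. Then $K_{\bar M}+E$ is linearly equivalent to a divisor between $R$ and $2R$.
\end{proof}

\begin{lem}\label{lem:kappa0}
If $\kb(M)=0$, then a dense open subset of $M$ is isomorphic to a big open subset of a torus bundle.
\end{lem}

\begin{proof}
Since $\kb(M)=0$, the quasi-Albanese map is dominant with irreducible general fibers \cite[Theorem 28]{Kaw81}. So is the map from $M$ to the Albanese variety $A$ of $\bar M$. Pull $P$ back to $A$, and replace $\Lambda$ by a sublattice giving a transcendence basis of $\C(M)$ over $\C(A)$. We may thus assume that $\pi$ is dominant and that $M\to A$ has irreducible general fibers.

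Call a prime divisor of $M'$ \emph{bad} if it is ramified over $P$ or has no center on $M$. Let $\Sigma\subset P$ be the union of the images of the bad divisors. Suppose that a component of $\Sigma$ is not invariant under some one-dimensional subtorus $\mathbb{T}_1$. It then meets the general $\mathbb{T}_1$-orbit, so the general fiber of $M\to P/\mathbb{T}_1$ consists of hyperbolic curves. Subadditivity of $\kb$ in relative dimension one \cite{Kaw78} and Lemma \ref{lem:effective} give $\kb(M)\geqslant1$, which is false. Hence $\Sigma$ is pulled back from $A$.

After an isogeny, the action of $\mathbb{T}$ lifts to the \'etale cover of $P\setminus\Sigma$, and then to $M'$. The general fibers of $M'\to A$ are irreducible, hence are orbits. Therefore $M'\to P$ is Galois.

Let $\Sigma_0\subset A$ be a prime divisor. We claim that not all divisors of $M'$ over $\Sigma_0$ are bad. Suppose they are, and let $\Gamma\subset\bar M$ be a prime divisor mapped into $\Sigma_0$. The form $\pi^*\omega_P$ has no pole along $\Gamma$, because all toric strata dominate $A$. If $\Gamma\not\subset E$, then $\Gamma$ is contracted or ramified, and the form vanishes along it. In either case $\pi^*\omega_P$ vanishes along $\Gamma$ as a section of $K_{\bar M}+E$. This gives $\kb(M)\geqslant\kappa(A,\Sigma_0)>0$, and the claim follows.

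As $M'\to P$ is Galois, the claim shows that it is \'etale. So $M'$ is a torus bundle over $A$. It has a single prime divisor over each $\Sigma_0$, and by the claim no divisor is bad. Thus $M\to M'$ is an isomorphism over a big open subset.
\end{proof}

\begin{dfn}\label{def:big}
A local system on $V$ is \emph{big} if there is a countable union $Z$ of proper subvarieties with the following property. For every generically finite morphism $T\to V$ from a positive-dimensional quasi-projective manifold, with image not contained in $Z$, the pull-back to $T$ has infinite monodromy.
\end{dfn}

A VMHS with trivial monodromy is constant, so a VMHS with generically immersive period map is big.

Let $V$ carry a VMHS. After a finite \'etale cover, the monodromy of $\Gr^W$ lies in a torsion-free arithmetic group $\Gamma$, and we have the \emph{graded period map} $\varphi:V\to\Gamma\backslash\mathscr{D}$. It is the composition of a dominant morphism to a quasi-projective variety $S_0$ and a closed immersion \cite[Theorem 1.1]{BBT23}. On any manifold mapping to a fiber of $\varphi$, the graded monodromy is finite, hence trivial. So the VMHS has unipotent monodromy there.

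\begin{prop}\label{prop:Iitaka}
In this situation, assume that the VMHS is big. Let $M$ be a component of a very general fiber of $\varphi$.
\begin{enumerate}
\item $M$ has a generically finite morphism to a torus bundle, and
$$\kb(V)=\dim S_0+\kb(M)\geqslant\dim S_0.$$
\item The very general fiber of the logarithmic Iitaka fibration of $V$ is contracted by $\varphi$. It has a dense open subset isomorphic to a big open subset of a torus bundle.
\end{enumerate}
\end{prop}

\begin{proof}
The local system on $M$ is big and unipotent, so the morphism of Lemma \ref{lem:Albanese} is generically finite. Hence $\kb(M)\geqslant0$. A manifold with a generically immersive pure period map is of log general type \cite{BC20}. This applies to desingularizations of $S_0$ and of its finite covers. Over a base of log general type, $\kb$ is additive \cite[Theorem 1.9]{Fuj14}. This proves (i).

A very general Iitaka fiber, taken on a proper modification of $V$, has $\kb=0$, and the VMHS is big on it. By (i) applied to this fiber, it is contracted by $\varphi$ and is generically finite over a torus bundle. Now use Lemma \ref{lem:kappa0}.
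\end{proof}

\section{A relative Bloch principle}\label{sec:Bloch}

Let $\D$ be the unit disc and $V\to S$ a morphism of complex manifolds. We call $p\in V$ \emph{degenerate over $S$} if, for every neighborhood $U$ of its image in $S$, there are holomorphic maps $f_j:\D\to V$ lying over $U$ with $f_j(0)\to p$ and $|f_j'(0)|\to\infty$. When $S$ is a point we just say \emph{degenerate}.

Near a point $p$ which is not degenerate, the Kobayashi-Royden metric dominates a Hermitian metric. Since $d_V$ is the integrated form of that metric \cite[\S3.5]{Kob98}, we then have $d_V(p,p')>0$ for all $p'\neq p$.

\begin{thm}\label{thm:Bloch}
Let $P\to A\to S$ be a torus bundle over an abelian scheme, with $S$ a quasi-projective manifold. Let $V\to P$ be a generically finite morphism from a quasi-projective manifold dominating $S$. Assume that the geometric generic fiber of $V\to S$ is irreducible and of log general type. Then the points of $V$ which are degenerate over $S$ are not Zariski dense.
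\end{thm}

The proof occupies \S\ref{sec:proof}. We first derive the theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Assume that $V$ is of log general type. It suffices to show that its degenerate points are not Zariski dense. For this we may pass to a finite \'etale cover on which $\varphi:V\to S_0$ is defined.

By Proposition \ref{prop:Iitaka}(i), the components of the very general fiber are of log general type and generically finite over torus bundles. The same then holds for the geometric generic fiber. Spreading out, we find an \'etale morphism $S\to S_0$, with $S$ smooth, and a component $V_1$ of $V\times_{S_0}S$ which satisfies the hypotheses of Theorem \ref{thm:Bloch}.

Horizontal discs in $\mathscr{D}$ are distance decreasing from the Poincar\'e metric to a suitable invariant metric \cite[\S9]{GS69}. So given $p\in V$ and a neighborhood $U$ of $\varphi(p)$, there is $\varepsilon>0$ such that $\varphi f(\varepsilon\D)\subset U$ for every disc $f$ with $f(0)$ close to $p$. If $p$ is the image of $p_1\in V_1$ and $U$ is small, these smaller discs lift to $V_1$. Hence $p_1$ is degenerate over $S$ whenever $p$ is degenerate. Theorem \ref{thm:Bloch} now shows that $V$ is pseudo Kobayashi hyperbolic.

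If $V$ is pseudo Kobayashi hyperbolic, its entire curves lie in the exceptional subset.

Finally, assume that $V$ is not of log general type. By Proposition \ref{prop:Iitaka}(ii), a Zariski dense subset of $V$ is covered by generically finite images of big open subsets $P^\circ$ of positive-dimensional torus bundles $P$. The group $\C$ acts on $P$ without fixed points, through the torus or, if the torus is trivial, by translations. The orbits meeting $P\setminus P^\circ$ form a set of measure zero. Hence the entire curves of $V$ are Zariski dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T\to V$ be generically finite, with $\dim T>0$ and with image meeting the open set where the Kodaira-Spencer map is injective. If $\VV$ had finite monodromy on $T$, a finite \'etale cover of $T$ would contradict Proposition \ref{prop:unipotent}(i). So $\VV$ is big, and (i) follows from Theorem \ref{thm:mixed}.

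Proposition \ref{prop:Iitaka} gives $\kb(V)\geqslant0$ and the description of the Iitaka fibers. Let $P^\circ\subset P$ be the big open subset found in a very general such fiber. The monodromy on $P^\circ$ is unipotent. The Lie algebra $\fp(P^\circ)=\fp(P)$ is an extension of $H_1(A,\Q)$ by $H_1(\mathbb{T},\Q)$, so its weights are $-1$ and $-2$. The family induced on $P^\circ$ has maximal variation. Proposition \ref{prop:unipotent}(ii) therefore gives
$$\dim V-\kb(V)=\dim P\leqslant\delta.$$
This proves (ii), and (iii) follows from (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:effective}]
The family induced on a desingularization of any subvariety has maximal variation. By Theorem \ref{main}(i), a subvariety which is not of log general type contains an entire curve, and the Zariski closure of an entire curve is not of log general type. This proves (i).

For (ii), pass to a finite \'etale cover on which $\varphi$ is defined. Proposition \ref{prop:unipotent}(i) shows that $\varphi$ has no fiber of positive dimension. So each point $p$ is the center of a coordinate ball whose boundary is mapped away from a neighborhood $U$ of $\varphi(p)$. With $\varepsilon$ as in the proof of Theorem \ref{thm:mixed}, the discs $f(\varepsilon\D)$ with center close to $p$ stay in this ball. By Cauchy's estimate, $p$ is not degenerate.
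\end{proof}

\begin{rem}\label{rem:sharp}
\begin{enumerate}
\item Take a triangle of lines in $\mathbb{P}^2$. Blow up a fixed point on each of two sides, and then successively $r\geqslant1$ points $t_1,\dots,t_r\in\C^*$ on the strict transform of the third side, always away from the vertices. With the strict transform of the triangle as boundary, this is a smooth family of lc Calabi-Yau pairs over $(\C^*)^r$. Up to constants, the periods of $\omega$ are the $\log t_i$ (see \cite{GHK15}), so the family is effectively parametrized. Here $(n,q)=(2,2)$, $h^{1,2}=0$ and $h^{1,1}=r$. Thus $\delta=r$, and equality holds in Theorem \ref{main}(ii).
\item Restrict this family, for $r=3$, to the surface $1+t_1+t_2+t_3=0$. By Borel's theorem, its entire curves lie in the three curves $(t_i=-1)\simeq\C^*$. Remove a point from each of them. The resulting base is Green's example: it is Brody hyperbolic but not Kobayashi hyperbolic, because removing points from a surface does not change the pseudodistance (see \cite[\S\S3.2, 3.6]{Kob98}).
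\item A Lefschetz pencil of quartic surfaces is a non-isotrivial family of klt Calabi-Yau varieties over $\mathbb{P}^1$. So condition (iii) of Definition \ref{def:family} cannot be omitted.
\end{enumerate}
\end{rem}

\section{Proof of the relative Bloch principle}\label{sec:proof}

We assume that the points degenerate over $S$ are Zariski dense, and derive a contradiction. From now on $n$ is the index of a sequence of discs.

\subsection{Choice of the discs}\label{sub:discs}

We may shrink $S$. So assume that it is affine, with \'etale coordinates $s_j$, and that $A$ is embedded in a projective space over $S$ by sections $\zeta_\alpha$ of a line bundle $L$. Lemma \ref{lem:affine}, applied to the generic fiber, gives
$$V\to V^+\to V'\to P.$$
The first two maps are birational, the second is affine, the third is finite, and the generic fiber of $V^+\to S$ is of log general type.

Let $A^\natural\to A$ be the universal vector extension. We use the following facts; see \cite{Col98,FM24}. Analytically $A^\natural_s=H_1(A_s,\C)/H_1(A_s,\Z)$. The foliation of $A^\natural$ by exponentials of flat sections is algebraic. As $S$ is affine,
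$$H^0(A^\natural,\cO)=\cO(S),\qquad H^1(A^\natural,\cO)=0.$$
After shrinking $S$, the horizontal lifts $\nabla_j$ of the $\partial/\partial s_j$ and a basis $v_i$ of $\Lie A^\natural$ form an algebraic frame of the tangent bundle. Hence Atiyah classes vanish on $A^\natural$. Every line bundle on $A^\natural$ therefore has an algebraic connection, whose curvature has coefficients in $\cO(S)$ in this frame.

Fix a basis $\chi_1,\dots,\chi_r$ of $\Lambda$, and such connections on the pull-backs of $L$ and of the $P_{\chi_i}$. Fix smooth metrics on the $P_{\chi_i}$ over $A$, and the Fubini-Study metric on $L$. All the algebraic data are defined over a countable algebraically closed field $k_0\subset\C$. We call an algebraic object \emph{structural} if it is defined over $k_0$.

Choose points $p_n$, degenerate over $S$, such that every proper structural subvariety of $V$ contains only finitely many of them. We may assume that $V\to P$ is immersive at $p_n$. Enumerate the proper structural subvarieties. Choose a small compact neighborhood of $p_n$ which avoids those among the first $n$ that do not contain $p_n$.

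Choose also a small ball $U_n\subset S$ around the image of $p_n$. Identify the spaces $H_1(A_s,\C)$, $s\in\bar U_n$, by parallel transport, and fix a basis $\xi_i$. Fix a subspace which maps isomorphically onto $\Lie A_s$ for all $s\in\bar U_n$.

Let $f=f_n$ be a disc over $U_n$ with center in the chosen neighborhood of $p_n$. Let $s$ and $a$ be its projections to $S$ and $A$. Lift $a$ to a holomorphic map $u=\sum u_i\xi_i$ with values in the fixed subspace, and put $a^\natural=\exp(u):\D\to A^\natural$. Along $a^\natural$, choose flat frames $\mathbf{e}$ of $L$ and $\mathbf{e}_\chi$ of $P_\chi$, of norm one at $0$ and multiplicative in $\chi$. The projection of $f$ to $P$ evaluates $\mathbf{e}_\chi$ to a function $e^{w_\chi}$, with $w_\chi$ additive in $\chi$. We take $u(0)$ and the $w_{\chi_i}(0)$ bounded independently of the disc. Put
$$q=(u,w_{\chi_1},\dots,w_{\chi_r}),\qquad M(r)=\max_{|z|\leqslant r}|q(z)-q(0)|.$$

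Since $|s'(0)|$ is bounded and $|f'(0)|$ can be made arbitrarily large, so can $M(1/4)$. The function $\phi(t)=\log M(e^t)$ is convex and increasing. There is $t_*\in[\log\frac14,\log\frac12]$ with $\phi'(t_*)\leqslant\phi(t_*)^2$, for otherwise $1/\phi$ would drop by at least $\log2$ on this interval. Put
$$\ell=\ell_n=\phi(t_*).$$

A \emph{structural constant} is a number depending on $n$, on the choices made before the disc, and on finitely many structural objects, but not on the disc. Only countably many sequences of such constants occur below. We choose $f_n$ so that $\ell_n$ exceeds $n$ and the first $n$ of them. Thus \emph{each structural constant is at most $\ell$ for large $n$}.

Fix a non-principal ultrafilter on the indices $n$. All statements about sequences are meant for a set of $n$ in the ultrafilter, and we omit the index.

For each integer $N\geqslant1$, define $r_N$ by $M(r_N)=\ell^N$, and let $\D_N=\{|z|\leqslant r_N\}$. The Schwarz lemma and the convexity of $\phi$ give
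\begin{equation}\label{eq:radii}
e^{-\ell}\leqslant r_N\leqslant\tfrac12,\qquad\log(r_{N+1}/r_N)\geqslant\ell^{-2},\qquad r_{N+1}-r_N\geqslant e^{-2\ell}.
\end{equation}
We shall find an exponent $C$ such that $|q|\leqslant\ell^C$ on $\D_N$ for \emph{every} $N$. This will be the contradiction.

Put
$$\lambda=-\log\|\mathbf{e}\|,\qquad\nu_\chi=\operatorname{Re}w_\chi-\log\|\mathbf{e}_\chi\|,\qquad\varrho=e^{-\ell^2}.$$
The group $A^\natural_s$ is the product of a compact real torus and a vector group, and the vector component of $\exp(u)$ is $O(|u|)$. The connection forms are polynomial along the vector group. So for $\mathbf{f}=\mathbf{e}$ or $\mathbf{e}_{\chi_i}$ and some fixed $c$,
$$\big|d\log\|\mathbf{f}\|\big|\leqslant\ell(1+|u|)^c(1+|u'|)\quad\text{for }|z|\leqslant\tfrac12.$$
With Cauchy's estimate and \eqref{eq:radii}, this has two consequences. First,
\begin{equation}\label{eq:frames}
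|u|\leqslant\ell^C\text{ on }\D_{N+1}\quad\Longrightarrow\quad\big|\log\|\mathbf{f}\|\big|\leqslant\ell^{C'}\text{ on }\D_N,
\end{equation}
where $C'$ depends only on $C$. Second, the gradients of $\lambda$ and $\nu_\chi$ are at most $e^{3\ell}$ on each $\D_N$. So these functions vary by at most $1$ on the discs $\D(z,10\varrho)$, $z\in\D_N$.

\subsection{The differential field}

\begin{dfn}
Let $g=(g_n)$ be a sequence of holomorphic functions on $\D$, and put $\|g\|_N=\max_{\D_N}|g|$. We say that $g$ is
\begin{enumerate}
\item \emph{moderate} if for each $N$ there is $C$ with $\log\|g\|_N\leqslant\ell^C$;
\item \emph{small} if one $C$ works for all $N$;
\item \emph{negligible} if $\log\|g\|_N\leqslant-\ell^C$ for all $N$ and $C$.
\end{enumerate}
Let $\cH$ be the ring of moderate sequences modulo negligible ones. Let $\cS\subset\cH$ be the image of the small sequences, and $\bC\subset\cS$ the image of the moderate sequences of constants.
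\end{dfn}

By \eqref{eq:radii}, the three classes are stable under differentiation and under integration from $0$. The components of $q$ are small. The moderate constants form a valuation ring of the ultrapower of $\C$, with residue field $\bC$. In particular $\bC$ is algebraically closed.

A \emph{point} $z$ of $\D_N$ means a sequence of points. Taylor expansion at $z$ is a differential homomorphism $\cH\to\bC[[t]]$. We write $g(z)\in\bC$ and $\ord_zg$ for the constant term and the order of the expansion of $g$. An estimate which holds at every point of $\D_N$ holds uniformly, as one sees by choosing a worst point for each $n$.

\begin{lem}\label{lem:field}
Let $z$ be a point of some $\D_N$, and let $C\geqslant2$.
\begin{enumerate}
\item A moderate $g$ whose maximum on $\D(z,e^{-\ell^C})$ is negligible is itself negligible. The ring $\cH$ is a domain.
\item Let $\beta$ be small and not negligible. There is $C'$, independent of $N$ and $z$, such that $\beta$ has at most $\ell^{C'}$ zeros in $\D_N$ and $\max_{\D(z,\varrho)}|\beta|\geqslant e^{-\ell^{C'}}$.
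\item Let $g$ be moderate and not negligible, and let $j\geqslant0$ be an integer. If $g$ has at most $j$ zeros in $\D(z,e^{-\ell^C})$, then $\ord_zg\leqslant j$. If $g$ has $j$ zeros at negligible distance from $z$, then $\ord_zg\geqslant j$.
\item Let $g$ be a vector over $\cH$ with $hg'=Jg$, where $h\in\cH$ and $J$ is a matrix over $\cH$. If $h(z)\neq0$ and $g(z)=0$, then $g=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:radii}, the Green function of $\D_{N+1}$ is at least $\ell^{-5}$ on $\D_N\times\D_N$. With pole at $z$, it is at most $\log(1/\rho)$ on the circle of radius $\rho<e^{-2\ell}$ around $z$. So if $b\geqslant\log\|g\|_{N+1}$, the minimum principle for $b-\log|g|$ gives
\begin{equation}\label{eq:propagate}
b-\log\max_{\D(z,\rho)}|g|\leqslant\ell^5\log(1/\rho)\,\big(b-\log\|g\|_N\big).
\end{equation}
This proves the first part of (i). A moderate function which is not negligible is at least $e^{-\ell^{C_1}}$ on some disc of radius $e^{-\ell^{C_2}}$, by Cauchy's estimate. The first part then shows that $\cH$ is a domain.

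For (ii), note that $\log\|\beta\|_1\geqslant-\ell^{C_1}$ for some $C_1$, by (i). Apply \eqref{eq:propagate}, and Jensen's formula on $\D_{N+1}$ at a point of $\D_1$ where $|\beta|$ is maximal.

For (iii), write $g=ph$, with $p$ the monic polynomial formed with the zeros in question. By the maximum principle $h$ is moderate, which gives the second assertion. In the first assertion, $h$ has no zero on the disc, and by (i) its maximum on the disc of half the radius is not negligible. Harnack's inequality gives $h(z)\neq0$, so $\ord_zg\leqslant\deg p$.

For (iv), take a disc $\D(z,e^{-\ell^{C_1}})$ on which $|h|$ has a non-negligible lower bound and $|J/h|\,e^{-\ell^{C_1}}\leqslant\frac12$. On this disc $\max|g|\leqslant\frac12\max|g|+(\text{negligible})$. Now use (i).
\end{proof}

Let $k\subset K$ be the fraction fields of $\cS\subset\cH$. \emph{The field of constants of $K$ is $\bC$.} Indeed, let $(g_1/g_2)'=0$, and choose $z$ with $g_2(z)\neq0$. Then $g=g_2(z)g_1-g_1(z)g_2$ satisfies $g_2g'=g_2'g$, so it vanishes by (iv).

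A structural section $\sigma$ of $L^d$ on $V\times_AA^\natural$, evaluated along $(f,a^\natural)$ in the frame $\mathbf{e}^d$, gives a sequence of holomorphic functions. We denote it by $\sigma$ too, and we claim that it is moderate.

For a section of $L^d\otimes P_\chi$ on $A^\natural$, this follows from \eqref{eq:frames} and the bound $|\sigma|\leqslant e^{\ell+d\lambda+\nu_\chi}$ on $\D_N$. Sections on $P^\natural:=P\times_AA^\natural$ are finite sums of these. Sections on $V'\times_AA^\natural$ satisfy monic equations over $P^\natural$ on each chart $\zeta_\alpha\neq0$, so they are moderate too. In general, there is a non-zero structural section $\sigma_1$ of a power of $L$ on $V'$ such that $\sigma\sigma_1$ is regular on $V'\times_AA^\natural$. We have $|\sigma_1(0)|\geqslant1/\ell$. Jensen's formula for $\sigma_1$ then bounds the mean of $\log^+|\sigma|$ on $\partial\D_{N+1}$ by a power of $\ell$. As $\sigma$ is holomorphic, this bounds $\log\|\sigma\|_N$ by a power of $\ell$.

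The scheme $V^+\times_AA^\natural$ is covered by the affine charts $\zeta_\alpha\neq0$. So evaluation defines a point
$$x\in(V^+\times_AA^\natural)(K).$$
Since $\sum|\zeta_\alpha|^2=e^{2\lambda}$, the $\zeta_\alpha(z)$ are never all zero in $\bC$. So Taylor expansion at any point $z$ defines an arc
$$\gamma_z:\Spec\bC[[t]]\to V^+\times_AA^\natural.$$
By the choice of the $p_n$, the point $x$ lies over the generic point of the $k_0$-variety $V^+$. Its image in $S$ is an $\cS$-point. We base change all $S$-schemes along this point, and indicate the extension to $k$ by a subscript.

\subsection{The Zariski closure of the limit point}

The matrix expressing the $\xi_i$ in terms of the $v_i$ along $s$ is small, and so is its inverse. So the $\xi_i$ form a basis of $\Lie A^\natural_k$. The derivation of $k$ extends to a derivation $\partial$ of $A^\natural_k$, given on structural functions by
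$$\partial=\sum_js_j'\nabla_j+\sum_iu_i'\xi_i.$$
The $\xi_i$ are flat, so they commute with $\partial$. Let $\partial$ act on $L^d\otimes P_\chi$ by the covariant derivative plus $w'_\chi$. It then acts on the sections of $L^d$ over $P^\natural_k$. Evaluation at $x$ transforms $\partial$ into $d/dz$.

Let
$$Y\subset A_k^\natural,\qquad B\subset P_k,\qquad B^\natural\subset P^\natural_k,\qquad W\subset V^+_k$$
be the Zariski closures of the projections of $x$. They are integral, and the ideals of $Y$ and $B^\natural$ are $\partial$-stable.

\begin{prop}\label{prop:closure}
\begin{enumerate}
\item $Y_{\bar k}$ is a disjoint union of cosets of a connected subgroup.
\item There are a subgroup $\Lambda_0\subset\Lambda$ and compatible trivializations of the $P_\chi|_Y$, $\chi\in\Lambda_0$, such that $B^\natural=\Spec_Y\bigoplus_{\chi\in\Lambda/\Lambda_0}P_\chi$.
\item $B_{\bar k}$ is a disjoint union of torus bundles over abelian varieties, and $B^\natural\to B$ is smooth.
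\end{enumerate}
\end{prop}

\begin{proof}
(i) The conormal space of $Y$ at $x$ is spanned by the vectors $(\xi_ih(x))_i$, with $h$ in the ideal of $Y$. The derivative of such a vector is the vector attached to $\partial h$. A subspace of $K^j$ stable under differentiation is defined over the constants. Hence the tangent space at $x$ is $\mathfrak{h}\otimes_\bC K$, for some $\mathfrak{h}\subset\bigoplus\bC\xi_i$. The elements of $\mathfrak{h}$ are invariant vector fields defined over $k$ and tangent to $Y$. So the stabilizer of $Y$ has dimension $\dim Y$, which proves (i). Also $\mathfrak{h}$ spans the tangent bundle of $Y$.

(ii) Let $\Lambda_0$ be the group of $\chi$ for which the rational sections of $P_\chi|_Y$ evaluate into $k(Y)\subset K$. For $\chi\in\Lambda_0$, let $\tau_\chi$ be the rational section with value $1$. Then $\partial\tau_\chi=0$.

For $\xi\in\mathfrak{h}$, the commutator $[\partial,\nabla_\xi]$ is multiplication by a curvature coefficient, which lies in $\cS$. So the derivative of $\nabla_\xi\tau_\chi/\tau_\chi\in K$ lies in $\cS$. Elements of $\cS$ have primitives in $\cS$, and the constants of $K$ lie in $\cS$. Hence $\nabla_\xi\tau_\chi/\tau_\chi\in k$. The logarithmic differential of $\tau_\chi$ is thus regular on $Y$, and $\tau_\chi$ has no zeros or poles.

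It remains to see that non-zero values $y_\chi\in K$ of rational sections of $P_\chi|_Y$, for $\chi$ in distinct classes modulo $\Lambda_0$, cannot have sum zero. Take a shortest such relation, divide by one term $y_{\chi_0}$, and differentiate. By minimality all the $y_\chi/y_{\chi_0}$ are constants. Then $\chi-\chi_0\in\Lambda_0$, a contradiction.

(iii) Each component $Y_i$ of $Y_{\bar k}$ is a bundle of affine spaces over a translate $A_i$ of a fixed abelian subvariety. Units on an affine space are constant, so the $\tau_\chi$ descend to $A_i$. They cut out a torsor $B_i\subset P|_{A_i}$ under $\operatorname{Hom}(\Lambda/\Lambda_0,\mathbb{G}_m)$, and
$$B^\natural_{\bar k}=\coprod_iB_i\times_{A_i}Y_i.$$
Two trivializations of a line bundle on $A_i$ differ by a constant, so any two of the $B_i$ are equal or disjoint. Their components are torus bundles over \'etale covers of the $A_i$.
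\end{proof}

The variety $Y$ may have proper $\partial$-stable subvarieties. The next lemma shows that the discs stay away from them.

\begin{lem}\label{lem:avoid}
Let $Y'\subsetneq Y$ be a closed subscheme with $\partial$-stable ideal. Let $h_{\alpha j}$ generate its ideal in the chart $\zeta_\alpha\neq0$ of $A^\natural_k$. Then there is $\beta\in\cS\setminus\{0\}$ with the following property. For each $C$ there is $C'$ such that, for all $N$ and all $z\in\D_N$,
$$|\beta(z)|\geqslant e^{-\ell^C}\quad\Longrightarrow\quad\max_j|h_{\alpha j}(z)|\geqslant e^{-\ell^{C'}},$$
where $\alpha$ is chosen so that $|\zeta_\alpha(z)|$ is maximal.
\end{lem}

\begin{proof}
Choose a finitely generated subalgebra $k_1\subset k$, containing the structural functions on $S$, over which the $h_{\alpha j}$ and the expressions of the $\partial h_{\alpha j}$ in terms of them are defined. Enlarge $k_1$ so that the resulting model of $Y'$ is, as a set, a union of locally closed subschemes smooth over $k_1$. Choose $\beta$ with $k_1\subset\cS[1/\beta]$.

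Given $C$, there is $C_1\geqslant1$, independent of $N$ and $z$, such that evaluation at $z$ maps $k_1$ into
$$\mathbf{O}=\{c\in\bC:\ \log|c|\leqslant O(\ell^{C_1})\}.$$
This is a valuation ring with algebraically closed fraction field, so it is henselian. The coordinates of $a^\natural(z)$ in the chart $\alpha$ are bounded by a power of $\ell$. So $a^\natural(z)$ is an $\mathbf{O}$-point.

Suppose that $\max_j|h_{\alpha j}(z)|<e^{-\ell^{C_1+1}}$. Then the reduction of $a^\natural(z)$ lies in $Y'$, and by Hensel's lemma it lifts to a point $y\in Y'(\mathbf{O})$. Apply Hensel's lemma again, to the smooth morphism $A^\natural\to S$ and the ring of moderate constants. It shows that $y$ is represented by actual points of the fibers $A^\natural_{s(z)}$. Their coordinates differ from those of $a^\natural(z)$ by $o(1)$. Hence they are of the form $\exp(u(z)+c)$, where $c\in H_1(A_s,\C)$ is bounded by a power of $\ell$.

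Apply \eqref{eq:frames} with the constant $c$ in place of $u$. It shows that the horizontal discs $\exp(c)$ over $s$ define a $k$-point of $A^\natural_k$. The discs $\exp(u+c)$ define a $K$-point $y_K$, the translate by this $k$-point of the projection of $x$ to $A^\natural$. Since $(u+c)'=u'$, evaluation at $y_K$ also transforms $\partial$ into $d/dz$. So the values of the $h_{\alpha j}$ at $y_K$ satisfy a linear differential system, with denominators powers of $\beta\zeta_\alpha$. They vanish at $z$. By Lemma \ref{lem:field}(iv), $y_K\in Y'(K)$. Then $Y'$ contains a translate of $Y$, which is impossible.
\end{proof}

\subsection{A hyperplane section}

The point $x$ lies over the generic point of $V^+$. Hence $W\to B$ is generically finite. Also, $W$ is the generic member of a family of subvarieties covering the generic fiber of $V^+\to S$. By easy addition, the geometric components of $W$ are of log general type. They may be points.

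Choose a section $F_0$ of a power $L^{d_0}$ on $P_k$, not zero on $B$, such that $W\to B$ is finite \'etale where $F_0\neq0$. Let $Q_0\subset\Lambda$ be the set of weights occurring in $F_0$. Group the terms according to their class modulo $\Lambda_0$, and discard the groups that vanish on $B$. After multiplying by a suitable section of pure weight, we may assume $0\in Q_0$. Put
$$Q_1=\{0,\pm\chi_1,\dots,\pm\chi_r\},\qquad Q=Q_0+Q_1,$$
and let $\bar Q$ be the image of $Q$ in $\Lambda/\Lambda_0$.

For $d$ large, choose structural generators $\theta_i$, each of pure weight, of the $\cO(S)$-module $\bigoplus_{\chi\in Q}H^0(A,L^d\otimes P_\chi)$. They embed $P$ in a projective space over $S$. The closure $\bar P$ is a bundle of projective toric varieties over $A$. Let $\cL=\cO_{\bar P}(1)$, so that $\cL=L^d$ on $P$.

Let $F$ be a general $k$-linear combination of the products of $F_0$ with the sections of $L^{d-d_0}\otimes P_\chi$, $\chi\in Q_1$. It is a linear form in the $\theta_i$, and we scale it to have coefficients in $\cS$. It has two properties: $W\to B$ is finite \'etale where $F\neq0$, and $F$ has a non-zero component in \emph{every} summand of the vector bundle
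$$\cE=\bigoplus_{\chi\in\bar Q}(L^d\otimes P_\chi)|_Y.$$

Choosing small representatives of its coefficients, we also regard $F$ as a sequence of holomorphic functions. Put $\Theta=\max_i|\theta_i|$. Then
\begin{equation}\label{eq:Theta}
\Big|\log\Theta-d\lambda-\max_{\chi\in Q}\nu_\chi\Big|\leqslant\ell.
\end{equation}
\emph{From here on, $C$ denotes an exponent independent of $N$, which may increase from line to line.}

\begin{prop}\label{prop:zero}
There are $m_0\geqslant1$, $\beta\in\cS\setminus\{0\}$ and $C$ such that, for all $N$ and all $z\in\D_N$:
\begin{enumerate}
\item $\ord_zF\leqslant m_0$ if $\beta(z)\neq0$;
\item $F$ has at most $\ell^C$ zeros in $\D(z,\varrho)$;
\item the mean of $\big|\log(|F|/\Theta)\big|$ on $\partial\D_N$ is at most $\ell^C$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop:closure}(ii), the values at $x$ of the components of $F$ are linearly independent over $\bC$. So their Wronskian is not zero, and the $\partial^jF$ generate a subsheaf $\cE'\subset\cE$ of full rank. This subsheaf is $\partial$-stable, and it is generated by the $\partial^jF$ with $j\leqslant m_0$, for some $m_0$.

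The annihilator of $\cE/\cE'$ defines a $\partial$-stable subscheme $Y'\subsetneq Y$. On each chart we have identities
$$h_{\alpha j}\theta_i=\sum_{l\leqslant m_0}c_{\alpha jil}\,\partial^lF,$$
with regular functions $c_{\alpha jil}$. Take $\beta$ as in Lemma \ref{lem:avoid}, and such that these identities are defined over $\cS[1/\beta]$. Then for each $C_1$ there is $C_2$, independent of $N$, with
\begin{equation}\label{eq:lower}
|\beta(z)|\geqslant e^{-\ell^{C_1}}\quad\Longrightarrow\quad\max_{l\leqslant m_0}|F^{(l)}(z)|\geqslant e^{-\ell^{C_2}}\Theta(z).
\end{equation}
This proves (i).

By Lemma \ref{lem:field}(ii), every disc $\D(z,\varrho)$ contains a point where \eqref{eq:lower} applies with a fixed $C_1$. By \eqref{eq:Theta}, $\log\Theta$ varies by $O(\ell)$ on $\D(z,10\varrho)$. So the subharmonic function $\log(|F|/\Theta(z))$ is at most $\ell^C$ on $\D(z,10\varrho)$. By Cauchy's estimate, its maximum on $\D(z,2\varrho)$ is at least $-\ell^C$.

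The Poisson-Jensen formula now shows that $F$ has $O(\ell^C)$ zeros in $\D(z,3\varrho)$. For $z\in\partial\D_N$, it also shows that the absolute value of this subharmonic function has mean $O(\ell^C)$ on the arc $\partial\D_N\cap\D(z,\varrho)$. The implied constants are absolute. This gives (ii) and (iii).
\end{proof}

\subsection{The auxiliary section}

Let $\bar V$ be the normalization, in the function field of $V$, of the closure of the image of $V$ in $\bar P$. It is finite over $\bar P$ and contains $V'$ as an open subset.

\begin{prop}\label{prop:aux}
There are $m\geqslant1$, $\beta\in\cS\setminus\{0\}$, and an $\cS$-linear combination $\Psi$ of structural sections of $\cL^{m-1}$ on $\bar V\times_AA^\natural$, such that $\Psi(x)\neq0$ and
$$\ord_z\Psi\geqslant m\ord_zF\quad\text{whenever }\beta(z)\neq0.$$
\end{prop}

\begin{proof}
Let $\bar W_0\subset\bar V_k$ be the closure of the image of $x$, and let $\bar W$ be its normalization. It is birational to $W$, and finite over the closure $\bar B$ of $B$ in $\bar P_k$.

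\smallskip
\emph{Step 1: a section of $\cL^{-1}$ with controlled poles.}
Let $R\subset\bar W$ be the union of the prime divisors which meet the preimage of $B$, and which are either ramified over $B$ or have no center on $W$. The section $F$ vanishes on $R$.

By Proposition \ref{prop:closure}(iii), $B$ has a logarithmic volume form $\omega_B$, and the normalization of $\bar B_{\bar k}$ is a union of toric bundles. So the pull-back of $\omega_B$ has a simple pole along each prime divisor of $\bar W$ over $\bar B\setminus B$.

Since $W$ is of log general type, Kodaira's lemma gives a non-zero logarithmic pluricanonical form with values in $\cL^{-1}$, on a log smooth model of $W$ dominating $\bar W$. Write it as $\varphi\,\omega_B^{\otimes j}$, where $\varphi$ is a rational section of $\cL^{-1}$ on $\bar W$. Along a divisor over $\bar B\setminus B$, the section $\varphi$ is regular, because $\omega_B$ has a simple pole there. Along any other divisor outside $R$, the form is regular and $\omega_B$ is a generator. Hence $\varphi$ is regular outside $R$. Fix $c\geqslant1$ such that
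$$\psi:=\varphi F^c\in H^0(\bar W,\cL^{c-1}).$$

\smallskip
\emph{Step 2: a subset of codimension two.}
Let $\Sigma\subset B$ be the reduced zero divisor of $F$. Let $W^\nu$ be the normalization of $W$, and $R'\subset W^\nu$ the preimage of $R$. If a component $\Gamma$ of $R'$ dominates a divisor of $B$, it is a divisor of $R$ with a center on $W$, and so it is ramified. Thus $\cI_\Sigma\cO_{W^\nu}\subset\cI_\Gamma^2$ at its generic point. Hence there is a closed subset $Z_0\subset B$ of codimension at least two such that
\begin{equation}\label{eq:ramified}
\cI_\Sigma\cO_{W^\nu}\subset\cI_{R'}^2\quad\text{over }B\setminus Z_0.
\end{equation}

Put $\cI=\cI_\Sigma\cO_{B^\natural}$. This ideal is radical, because $B^\natural\to B$ is smooth. Let $Z_1$ be the union of the components of codimension one of the zero set of $\cI+\partial\cI$. Its ideal is $\partial$-stable at the generic points of $Z_1$, hence everywhere. Let $Z\subset B^\natural$ be the union of the other components and the preimage of $Z_0$. Then $Z$ has codimension at least two.

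\smallskip
\emph{Step 3: a dimension count.}
Put $b=\dim B^\natural$. Choose sections $\sigma_0,\dots,\sigma_b$ of some $\cL^{d_1}$ on $\bar P\times_AA^\natural$ such that the $\sigma_i/\sigma_0$ are algebraically independent on $B^\natural$. Let $e$ be a large integer and put $m=ec$. We claim that there is a non-zero homogeneous polynomial $\Phi$ of degree $\lfloor e/2d_1\rfloor$ in the $\sigma_i$, with coefficients in $k$, such that
\begin{equation}\label{eq:Phi}
\partial^j\Phi|_Z=0\quad\text{for }0\leqslant j<mm_0.
\end{equation}

If $b\leqslant1$, then $Z$ is empty. Otherwise, the dimension of the space of such polynomials grows like $e^b$. By the Leibniz rule, the first $j$ conditions define a $k$-subspace on which $\Phi\mapsto\partial^j\Phi|_Z$ is $k$-linear. On a fixed affine chart, $\partial$ raises the degree in the coordinates by a bounded amount. So $\partial^j\Phi$ has degree $O(e)$, and its restriction to $Z$ lies in a space of dimension $O(e^{b-2})$. Altogether \eqref{eq:Phi} imposes $O(e^{b-1})$ conditions. This proves the claim.

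\smallskip
\emph{Step 4: the section $\Psi$.}
Fix a non-zero section $\Delta$ of $\cL^{d_2}$ on $\bar W_0$ which lies in the conductor of $\bar W\to\bar W_0$. We take $d_2$ so large that the sections of $\cL^j$ on $\bar W_0$ extend to $\bar V_k$ for all $j\geqslant d_2$. These choices do not depend on $e$. Then $\Delta\psi^e$ extends to $\bar V_k$. The product of this extension and $\Phi$ has degree at most
$$d_2+e(c-1)+e/2\leqslant m-1$$
for large $e$. Fix such an $e$. Multiply the product by a power of $F$ to reach degree $m-1$, and clear the denominators of the coefficients. This is $\Psi$.

The field $k$ is the filtered union of the differential rings $\cS[1/\beta]$. So we can choose $\beta$, a multiple of the one in Proposition \ref{prop:zero}, such that the finitely many schemes, morphisms, sections and inclusions of ideals above are defined over $\cS[1/\beta]$. We also require that $W^\nu\to W$ remain finite, and an isomorphism where $F\neq0$.

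Let $\beta(z)\neq0$. The arc $\gamma=\gamma_z$ takes values in the models of $W$ and $B^\natural$, and it transforms $\partial$ into $d/dt$. As $\ord_zF\leqslant m_0$, the section $F$ does not vanish at its generic point. So the projection of $\gamma$ to $W$ lifts to $W^\nu$.

If $\gamma(0)\in Z$, then \eqref{eq:Phi} gives $\ord_z\Psi\geqslant\ord_z\Phi\geqslant mm_0\geqslant m\ord_zF$.

Suppose that $\gamma(0)\notin Z$. We claim that the lifted arc does not meet $R'$. Otherwise \eqref{eq:ramified} gives $\gamma^*\cI\subset(t^2)$, so $\gamma^*(\cI+\partial\cI)\subset(t)$ and $\gamma(0)\in Z_1$. Then $\gamma^*\cI_{Z_1}$ is a proper differential ideal of $\bC[[t]]$, hence zero. This gives $\gamma^*F=0$, which is false. Therefore $\varphi$ is regular along the arc, and $\gamma^*\psi^e$ is divisible by $\gamma^*F^m$.
\end{proof}

\subsection{End of the proof}

Choose small representatives of $\beta$ and of the coefficients of $\Psi$. Since $\bar V$ is proper over $S$, and sections are polynomial along the fibers of $A^\natural\to A$, we have
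\begin{equation}\label{eq:upper}
|\Psi|\leqslant e^{\ell^C}\Theta^{m-1}\quad\text{on every }\D_N.
\end{equation}
By Lemma \ref{lem:field}(i), there is $z_0\in\D(0,\varrho)$ at which $\log|F|$ and $\log|\Psi|$ are bounded in absolute value by $\ell^C$. After increasing $C$, the function $F$ has no zero within $e^{-\ell^C}$ of $z_0$.

Fix $N\geqslant3$. Let $G$ be the Green function of $\D_N$ with pole $z_0$, extended by zero. Let $\mu$ be the harmonic measure of $\D_N$ at $z_0$. It agrees with normalized arc length up to a factor $2$. Zeros are counted with multiplicity.

\begin{claim}\label{claim:count}
$\displaystyle\sum_{\Psi=0}G\geqslant m\sum_{F=0}G-\ell^C$.
\end{claim}

\begin{proof}
We have $G\leqslant\ell^C$ at the zeros of $F$. By Lemma \ref{lem:field}(ii) and Proposition \ref{prop:zero}(ii), at most $\ell^C$ zeros of $F$ in $\D_N$ lie within $\varrho$ of a zero of $\beta$. We may discard them. Let $\mathcal{Z}$ consist of the other zeros of $F$ in $\D_N$. By Lemma \ref{lem:field}(iii), $\beta(z)\neq0$ at every point $z$ of $\mathcal{Z}$.

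By the same lemma and Proposition \ref{prop:zero}(i), the least diameter of $m_0+1$ points of $\mathcal{Z}$ is not negligible. Put $\eta=e^{-\ell^{C_1}}$, with $C_1$ large and allowed to depend on $N$. Join two points of $\mathcal{Z}$ if their distance is at most $\eta$. The connected components, which we call clusters, have at most $m_0$ points. Their $\eta/3$-neighborhoods are disjoint.

The $\eta/3$-neighborhood of a cluster with $j$ points contains at least $mj$ zeros of $\Psi$. If not, choose an offending cluster for each $n$; along the ultrafilter, $j$ is constant. Divide the $j$ points into groups, putting two points together when their distance is negligible. If the group of $z$ has $j'$ points, then $\ord_zF\geqslant j'$. So $\ord_z\Psi\geqslant mj'$ by Proposition \ref{prop:aux}. By Lemma \ref{lem:field}(iii), $\Psi$ has at least $mj'$ zeros in every disc $\D(z,e^{-\ell^{C_2}})$. For large $C_2$, these discs, one for each group, are disjoint and lie in the $\eta/3$-neighborhood. This is a contradiction.

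We can therefore assign to each point of $\mathcal{Z}$ its own $m$ zeros of $\Psi$, at distance at most $m_0\eta$. By Jensen's formula, the cardinality of $\mathcal{Z}$ is at most a power of $\ell$ depending on $N$. Near $\mathcal{Z}$, the Lipschitz constant of $G$ is at most $e^{\ell^C}$. So for large $C_1$, these displacements change the sum of the values of $G$ by at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Bloch}]
Jensen's formula and Claim \ref{claim:count} give
$$\int\log|\Psi|\,d\mu\geqslant m\int\log|F|\,d\mu-\ell^C.$$
By \eqref{eq:upper} and Proposition \ref{prop:zero}(iii), it follows that $\int\log\Theta\,d\mu\leqslant\ell^C$. Since $Q\supset Q_1$, the estimate \eqref{eq:Theta} gives
$$\int\Big(d\lambda+\max_i|\nu_{\chi_i}|\Big)d\mu\leqslant\ell^C,$$
where $d\lambda$ is the product of the integer $d$ and the function $\lambda$. This function is subharmonic, its Laplacian is a constant multiple of $a^*\omega_{FS}$, and $|\lambda(z_0)|\leqslant\ell^C$. Hence
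\begin{equation}\label{eq:final}
\int_{\D_N}G\,a^*\omega_{FS}\leqslant\ell^C,\qquad\int|\nu_{\chi_i}|\,d\mu\leqslant\ell^C.
\end{equation}

We have $G\geqslant\ell^{-5}$ on $\D_{N-1}$, and $|s'|\leqslant\ell$ there. So the energy of $a$ on $\D_{N-1}$ is at most $\ell^C$. Let $b:\D\to H_1(A_s,\mathbb{R})$ be the real lift of $a$ having the same image as $u$ in $\Lie A_s$. Up to structural constants, $|b|$ is comparable to $|u|$, and the gradient of $b$ is bounded by that of $a$.

Apply the Cauchy-Schwarz inequality along the radii from $r_1$ to $r_{N-1}$. As $\log(r_{N-1}/r_1)\leqslant\ell$ and $|u|\leqslant2\ell$ on $\D_1$, the mean of $|u|$ on $\partial\D_{N-1}$ is at most $\ell^C$. By Cauchy's formula and \eqref{eq:radii}, $|u|\leqslant\ell^C$ on $\D_{N-2}$.

The exponent does not depend on $N$, so this bound holds on every $\D_N$. By \eqref{eq:frames} and \eqref{eq:final}, the mean of $|\operatorname{Re}w_{\chi_i}|$ on every $\partial\D_N$ is then at most $\ell^C$. The Schwarz integral formula gives $|w_{\chi_i}|\leqslant\ell^C$ on $\D_{N-1}$. Thus $M(r_N)\leqslant\ell^C$ for all $N$, with one exponent $C$. For $N>C$ this contradicts $M(r_N)=\ell^N$.
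\end{proof}

\end{document}
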